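\documentclass[pra,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Exact bounds on the pair fraction and the boundary of the molecular regime in an attractive Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fraction of preformed pairs in a spin-balanced Fermi gas was calculated by Pini \emph{et al.} [New J. Phys. {\bf 22}, 083008 (2020)] by projecting onto a fitted pair wave function within the self-consistent $t$-matrix approach, and the end of the molecular regime was placed where an ``unbound'' term becomes noticeable. Here, we derive exact results for the same quantity, valid at any coupling and temperature. We prove that its maximum is not unity but lies between 8 and 9, for every pair wave function. We also prove that, in a homogeneous phase, the pair fraction is the average of a bounded operator whose continuum ends at a threshold fixed by the momentum distribution alone. An eigenvalue above this threshold yields the pair wave function and the pair fraction with no fit, and its disappearance marks a sharp end of the molecular regime. At high temperature this eigenvalue obeys the law of mass action. In zero-temperature mean-field theory it is present where the chemical potential vanishes and absent at unitarity.
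\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fermions with a strong attraction form pairs well above the superfluid critical temperature. When the pairs are small and far apart, they are molecules and can be counted. When they overlap, each fermion is correlated with several partners, and it is no longer obvious what the number of pairs means or where the molecular description ends.

The pair fraction of a $^6$Li gas was measured on the BEC side of the BCS-BEC crossover in Ref.~\cite{Paintner}. Pini, Pieri, J\"ager, Hecker Denschlag, and Calvanese Strinati \cite{Pini} accounted for these data by counting the opposite-spin fermions found in a relative wave function $\phi$, within the self-consistent $t$-matrix approach. They split the count into a ``bound'' and an ``unbound'' term, and associated the passage from the molecular to the pseudo-gap regime with the onset of the latter.

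That analysis left three points open. First, $\phi$ was obtained by fitting the pair correlation function, with no control on how the result depends on this choice. Second, the pair fraction was required not to exceed unity, and approximations were judged on this basis, although no bound had been derived. Third, the boundary of the molecular regime was read from the gradual separation of two curves. The pseudo-gap has since been observed at unitarity \cite{Li}, and pair correlations have been imaged in two dimensions \cite{Yao,Daix}, but to our knowledge these three points have not been settled.

Here, we address them without diagrammatic approximations. Our main results are the following. (i) The pair fraction never exceeds 9, while values arbitrarily close to 8 occur for every $\phi$. (ii) The bound and unbound terms obey an exact inequality that involves only the momentum distribution $n_\bk$. (iii) In any homogeneous phase, the operator whose average is the pair fraction has a continuum ending at $8\int n_\bk^2/\int n_\bk$, with only discrete levels above it. The highest level, when present, replaces the fit, and its existence is a sharp criterion for the molecular regime.

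Several of the ideas we use are due to others. The same projection has served to count molecules after a field ramp \cite{DienerHo} and deuterons in nuclear matter \cite{Benhar}, where more pairs than nucleons were found numerically. The identification of bound states with discrete eigenvalues of a pair density matrix was proposed for plasmas by Girardeau \cite{Girardeau}, and was studied rigorously for one quantum particle in a classical fluid by Lebowitz, Macris, and Martin \cite{LMM}. Our result (iii) establishes the required spectral structure at finite density of both fermion species. The bounds rely on anticommutators of cubic operators \cite{Bell,Erdahl,Christiansen} and on the self-duality of the fermionic structure factor, known from the quantum Hall effect \cite{Haldane}.

Earlier bounds do not cover the present quantity, which sums the occupations of infinitely many pair states, one for each center-of-mass momentum. Yang's bound \cite{Yang} controls a single pair state. Christiansen's estimate \cite{Christiansen} gives $O(\sqrt{M}N)$ for $M$ pair states and $N$ fermions. The bound on momentum sums of Ref.~\cite{Nakata} requires a form factor that is a product of functions of the two fermionic momenta.

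Section~\ref{sec:theory} states the exact results. Section~\ref{sec:homog} applies them to the homogeneous gas in three regimes that can be treated analytically, and Section~\ref{sec:trap} to the trapped gas. Section~\ref{sec:concl} concludes. Appendix~\ref{app:bounds} proves the bounds, Appendix~\ref{app:compact} proves the statement on the spectrum, and Appendix~\ref{app:edge} estimates the shape of the continuum. We use $\hbar=1$, $\beta=(k_BT)^{-1}$, and $\int_\bk=\int d\bk/(2\pi)^3$.

\section{Theoretical approach}
\label{sec:theory}

We consider fermions of mass $m$ with density $n_\sigma=k_F^3/(6\pi^2)$ per spin and scattering length $a_F$. The Hamiltonian plays no role in the exact results of this Section. We only require the state to be invariant under the exchange of the two spin species and under spin rotations about the quantization axis, as is appropriate for a balanced gas.

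\begin{center}{\bf A. The pair fraction as a quadratic form}\end{center}

For a normalized wave function $\phi$, the pair field of Ref.~\cite{Pini} is
\begin{equation}
\Psi_B(\bR)=\int\! d\brho\,\phi^*(\brho)\,\psi_\dn(\bR-\brho/2)\,\psi_\up(\bR+\brho/2).
\end{equation}
The number of pairs $N_{\rm p}$ is the average of
\begin{equation}
\hat N_\phi=\int\! d\bR\,\Psi_B^\dagger(\bR)\Psi_B(\bR)=\sum_{i\in\up}\sum_{j\in\dn}P_{ij},
\label{Nphi}
\end{equation}
where $P_{ij}$ projects the relative motion of fermions $i$ and $j$ onto $\phi$. The pair fraction is thus a quadratic form,
\begin{equation}
x[\phi]\equiv N_{\rm p}/N_\sigma=\langle\phi|\Lambda|\phi\rangle .
\end{equation}
For a homogeneous gas, the kernel of the positive operator $\Lambda$ reads
\begin{equation}
\Lambda(\brho,\brho')=\frac{\langle\psi_\up^\dagger(\frac{\brho'}{2})\psi_\dn^\dagger(-\frac{\brho'}{2})\psi_\dn(-\frac{\brho}{2})\psi_\up(\frac{\brho}{2})\rangle}{n_\sigma}.
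\end{equation}
Spin-exchange symmetry implies that $\Lambda$ commutes with the inversion $\brho\to-\brho$.

Separating the product of the two one-body density matrices, we write
\begin{equation}
\Lambda=U+\Lambda_b,\qquad x=x_u+x_b,
\end{equation}
where $U$ is diagonal in the relative momentum:
\begin{equation}
U(\bk)=\frac{8}{n_\sigma}\int_\bp n_{\bp+\bk}\,n_{\bp-\bk}.
\label{U}
\end{equation}
The factor 8 arises because the total momentum of the pair is $2\bp$. The terms $x_u$ and $x_b$ are the exact counterparts of the unbound and bound terms of Ref.~\cite{Pini}. The diagonal element $n_\sigma\Lambda_b(\brho,\brho)$ is the pair correlation function $g_{\up\dn}(\brho)$ that was fitted there.

We shall also need the number
\begin{equation}
\delta=\frac{1}{n_\sigma}\int_\bk n_\bk(1-n_\bk),
\label{delta}
\end{equation}
which vanishes for a sharp Fermi sea and tends to unity when all $n_\bk$ are small.

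\begin{center}{\bf B. Exact bounds}\end{center}

The first result is an operator inequality. \emph{For every normalized $\phi$ of definite parity,}
\begin{equation}
\hat N_\phi\le\tfrac92\,(\hat N_\up+\hat N_\dn).
\label{main}
\end{equation}
No condition is placed on the size or smoothness of $\phi$, and the zero-range singularity $\phi\sim1/\rho$ is allowed. The proof is given in Appendix~\ref{app:bounds}. Since $\Lambda$ does not mix even and odd functions, it follows that
\begin{equation}
0\le\Lambda\le9 .
\label{nine}
\end{equation}

The constant cannot be lowered below 8 for any $\phi$. Indeed, the ideal gas at $T=0$ has $\Lambda_b=0$, and Eq.~(\ref{U}) reduces to the overlap of two Fermi spheres:
\begin{equation}
U(k)=8\left(1-\frac{3k}{2k_F}+\frac{k^3}{2k_F^3}\right)\theta(k_F-k).
\label{ideal}
\end{equation}
Hence $x[\phi]\to8$ when $k_F\to\infty$ at fixed $\phi$. For a Gaussian $\phi$, Appendix~\ref{app:bounds} shows that 8 is the exact supremum. In $d$ dimensions the same arguments apply, with 8 and 9 replaced by $2^d$ and $2^d+1$.

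The condition $x\le1$ is therefore not a property of the operator (\ref{Nphi}), and its violation does not by itself signal a poor approximation. It can fail because each fermion enters many of the projectors $P_{ij}$.

A further consequence of Eq.~(\ref{nine}) is
\begin{equation}
\big|\sqrt{x[\phi]}-\sqrt{x[\phi']}\big|\le3\,\|\phi-\phi'\| .
\end{equation}
This controls the effect of an error in the wave function, uniformly in volume, coupling, and temperature.

The second result constrains the two terms separately. \emph{For every normalized $\phi$ of definite parity,}
\begin{equation}
\frac{x_u^2}{1-\delta}+\frac{x_b^2}{\delta}\le72+x ,
\label{ellipse}
\end{equation}
with $x_b=0$ when $\delta=0$. In particular, $\|\Lambda_b\|\le9\sqrt\delta$. As the Fermi sea sharpens, the pair fraction is thus taken over by the unbound term, which by Eq.~(\ref{ideal}) is present even without interaction. That term measures quantum degeneracy and is not specific to a pseudo-gap.

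\begin{center}{\bf C. Spectrum and molecular regime}\end{center}

We now consider a homogeneous \emph{pure phase}, namely, a translation-invariant state that is not a mixture of macroscopically different states. (The precise definition is recalled in Appendix~\ref{app:compact}.) The third result, proved in that Appendix, is that \emph{$\Lambda_b$ is a compact operator in every such phase}. No assumption on the rate of decay of correlations is needed.

By Weyl's theorem \cite{RS}, a compact term leaves the essential spectrum unchanged. The function $U(\bk)$ is continuous, vanishes at infinity, and by the Schwarz inequality has its only maximum at $\bk=0$. \emph{The essential spectrum of $\Lambda$ is therefore the interval $[0,\lambda_c]$, with}
\begin{equation}
\lambda_c=\frac{8}{n_\sigma}\int_\bk n_\bk^2=8(1-\delta).
\label{threshold}
\end{equation}
Above $\lambda_c$ there can only be isolated eigenvalues of finite multiplicity.

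The threshold has a simple meaning. The dilated functions $\phi_L(\brho)=L^{-3/2}\phi(\brho/L)$ tend weakly to zero and concentrate at $\bk=0$ when $L\to\infty$, so that $x[\phi_L]\to\lambda_c$. Thus, $\lambda_c$ is the pair fraction obtained with an infinitely extended pair. The two-body bound state
\begin{equation}
\phi_0(\rho)=\frac{e^{-\rho/a_F}}{\sqrt{2\pi a_F}\,\rho}
\end{equation}
is of this form with $L=a_F$. Its failure near unitarity, noticed in Ref.~\cite{Pini}, is then to be expected in the exact theory as well.

Let $\lambda_1=\sup_\phi x[\phi]$. There are two possibilities.

(i) $\lambda_1>\lambda_c$. The supremum is then attained by a normalizable solution of
\begin{equation}
U(\bk)\phi_1(\bk)+\int_{\bk'}\Lambda_b(\bk,\bk')\phi_1(\bk')=\lambda_1\phi_1(\bk).
\label{eigen}
\end{equation}
In the spirit of Ref.~\cite{Girardeau}, we call this the \emph{molecular regime}, with pair wave function $\phi_1$ and pair fraction $\lambda_1$.

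(ii) $\lambda_1=\lambda_c$. No pair of finite size is then more populated than an infinitely extended one. We call this the \emph{fermionic regime}. It is meant to include the pseudo-gap regime of Ref.~\cite{Pini}.

The first case occurs if and only if
\begin{equation}
\mathcal B\equiv\sup_\phi\frac{\langle\phi|\Lambda_b|\phi\rangle}{\langle\phi|\lambda_c-U|\phi\rangle}>1 .
\label{B}
\end{equation}
This criterion contains neither a fitting function nor a tolerance. It also gives a variational meaning to the procedure of Ref.~\cite{Pini}. Any trial function with $x[\phi]>8(1-\delta)$ certifies the molecular regime. In that regime, the positivity of $\Lambda$ gives
\begin{equation}
\lambda_1|\langle\phi_1|\phi\rangle|^2\le x[\phi]\le\lambda_1 ,
\end{equation}
so that a fitted function underestimates the pair fraction by an amount at most quadratic in its error.

Equation~(\ref{eigen}) can be used with any approximation for $\Lambda_b$. The bound term of Ref.~\cite{Pini} corresponds to
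\begin{equation}
\Lambda_b(\bk,\bk')=\frac{1}{n_\sigma\beta}\int_\bq\sum_\nu e^{i\Omega_\nu0^+}\,\Gamma(q)\,\Pi(\bk;q)\,\Pi(\bk';q),
\label{tmatrix}
\end{equation}
where $q=(\bq,\Omega_\nu)$, $\Gamma$ is the particle-particle propagator, and
\begin{equation}
\Pi(\bk;q)=\frac1\beta\sum_n\mathcal G(\tfrac\bq2+\bk,\omega_n+\Omega_\nu)\,\mathcal G(\tfrac\bq2-\bk,-\omega_n)
\end{equation}
is built from the fermionic Green's functions at Matsubara frequencies. No further diagram is required.

\section{Results for a homogeneous gas}
\label{sec:homog}

In this Section we evaluate $\Lambda$ in three regimes. Each evaluation holds within the expansion or approximation stated for it.

\begin{center}{\bf A. High temperature}\end{center}

To lowest order in the fugacity $z$, the two-body density matrix is $z^2e^{-\beta H_2}$, where $H_2$ is the two-body Hamiltonian. The trace over the center of mass gives a factor $2^{3/2}/\ell_T^3$ per unit volume, with $\ell_T=\sqrt{2\pi\beta/m}$. Since $n_\sigma\simeq z/\ell_T^3$,
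\begin{equation}
\Lambda\simeq2^{3/2}z\,e^{-\beta H_{\rm rel}},
\end{equation}
where $H_{\rm rel}$ describes the relative motion. Its scattering states form a continuum that ends at $2^{3/2}z$, in agreement with Eq.~(\ref{threshold}) for a Boltzmann distribution.

At this order a level exists precisely for $a_F>0$, with
\begin{equation}
\phi_1=\phi_0,\qquad\lambda_1=\lambda_c\,e^{\beta\varepsilon_0},
\label{virial}
\end{equation}
where $\varepsilon_0=(ma_F^2)^{-1}$. In terms of the densities $n_{\rm f}=z/\ell_T^3$ of atoms and $n_{\rm p}=n_\sigma\lambda_1$ of pairs, this reads
\begin{equation}
\frac{n_{\rm f}^2}{n_{\rm p}}=\frac18\left(\frac{mk_BT}{\pi}\right)^{3/2}e^{-\beta\varepsilon_0}.
\end{equation}
The law of mass action is recovered for any value of $\beta\varepsilon_0$. By contrast, the fitted pair fraction departs substantially from this law at high temperature \cite{Pini}, because the fitted function overlaps with the scattering states.

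\begin{center}{\bf B. BEC limit of the normal phase}\end{center}

Let $k_Fa_F\to0^+$ at fixed $T/T_F$, so that all atoms are bound. In this limit $\Pi\simeq m/(k^2+a_F^{-2})$, and the sum of $\Gamma$ over momenta and frequencies in Eq.~(\ref{tmatrix}) equals $8\pi n_\sigma/(m^2a_F)$ \cite{Pini}. Hence $\Lambda_b\simeq|\phi_0\rangle\langle\phi_0|$ and $\lambda_1\simeq1$.

The momentum distribution is $n_\bk\simeq n_\sigma\phi_0(k)^2$, whose Fourier transform is $n_\sigma e^{-r/a_F}$. Equation~(\ref{U}) then gives $U(k)\simeq n_\sigma\phi_0(k)^2$, and
\begin{equation}
\lambda_c\simeq\frac{4}{3\pi}(k_Fa_F)^3,\qquad x_u[\phi_0]\simeq\frac{(k_Fa_F)^3}{6\pi}.
\end{equation}
The level lies far above the continuum. The unbound term, on the other hand, follows a power law and has no intrinsic onset. It reaches $1\%$ at $(k_Fa_F)^{-1}\approx1.7$ and $5\%$ at $(k_Fa_F)^{-1}\approx1.0$, so that a boundary based on it depends on the tolerance adopted.

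\begin{center}{\bf C. Location of the boundary at zero temperature}\end{center}

To see where the level is lost at low temperature, we take the mean-field ground state with gap $\Delta$ and chemical potential $\mu$. Wick's theorem gives $\Lambda_b=|F\rangle\langle F|/n_\sigma$, with
\begin{equation}
F(k)^2=n_\bk(1-n_\bk)=\frac{\Delta^2/4}{(k^2/2m-\mu)^2+\Delta^2}.
\end{equation}
Here $\delta$ coincides with the condensate fraction, and Eq.~(\ref{B}) becomes
\begin{equation}
\mathcal B=\frac{1}{n_\sigma}\int_\bk\frac{F(k)^2}{\lambda_c-U(k)}.
\label{Bmf}
\end{equation}

Since $U\ge0$, we have $\mathcal B\ge\delta/[8(1-\delta)]$, and a level exists whenever $\delta>8/9$. At $\mu=0$, which corresponds to $(k_Fa_F)^{-1}\simeq0.553$ \cite{Marini},
\begin{align}
\delta&=\frac{\int_0^\infty dy\,y^2/(1+y^4)}{2\int_0^\infty dy\,y^2\big(1-y^2/\sqrt{1+y^4}\big)}\nonumber\\
&=\frac{3\pi^{3/2}}{\sqrt2\,\Gamma(1/4)^2}\simeq0.8986>\frac89 ,
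\end{align}
where $\Gamma$ now denotes Euler's function.

In the opposite direction, Appendix~\ref{app:edge} shows that
\begin{equation}
\mathcal B\le\frac{\delta}{8(1-\delta)}\left[\frac{11}{10}+\frac{3E_F}{5(1-\delta)\sqrt{\mu^2+\Delta^2}}\right],
\label{Bupper}
\end{equation}
where $E_F=k_F^2/2m$. This bound vanishes in the BCS limit. At unitarity the known values are $\mu\simeq0.5906E_F$, $\Delta\simeq0.6864E_F$, and $\delta\simeq0.6994$ \cite{Marini,Salasnich}. Using only $\delta<0.70$ and $\sqrt{\mu^2+\Delta^2}>0.90E_F$, we find $\mathcal B<0.97$.

Within mean-field theory, the molecular level therefore disappears in the interval
\begin{equation}
0<(k_Fa_F)^{-1}<0.553 .
\end{equation}
At unitarity there is no molecule in the present sense, although $70\%$ of the pairs are condensed.

\section{Results for a trapped gas}
\label{sec:trap}

The inequalities (\ref{main}) and (\ref{ellipse}) hold in any trap, without a local-density approximation. In Eq.~(\ref{ellipse}) one then uses $\delta=\tr[\gamma(1-\gamma)]/N_\sigma$, where $\gamma$ is the one-body density matrix of either spin.

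The threshold (\ref{threshold}) refers instead to a homogeneous system. Within the local-density approach, the number of molecules is
\begin{equation}
N_{\rm p}=\int_{\mathcal B(\br)>1}d\br\;n_\sigma(\br)\,\lambda_1(\br).
\label{lda}
\end{equation}
At high temperature and for $a_F>0$, we insert Eq.~(\ref{virial}) with $z\to ze^{-\beta V(\br)}$. For a harmonic potential $V$ of mean frequency $\omega_0$, this yields $N_{\rm f}^2/N_{\rm p}=(k_BT/\omega_0)^3e^{-\beta\varepsilon_0}$, where $N_{\rm f}$ is the number of free atoms. This is the statistical model of Ref.~\cite{ChinGrimm}, which was found to describe the measurements well \cite{Paintner}.

A comparison with the data at lower temperature requires a numerical solution of Eq.~(\ref{eigen}), which we have not carried out.

\section{Concluding remarks}
\label{sec:concl}

We have determined, to within one part in eight, the largest value that the pair fraction of Ref.~\cite{Pini} can take. We have also shown that the underlying operator has a continuum with an exactly known edge. As a result, the pair wave function and the boundary of the molecular regime follow from an eigenvalue problem, whose ingredients are already available in $t$-matrix calculations.

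Some limitations should be kept in mind. For a non-Gaussian $\phi$ we do not know where the supremum lies between 8 and 9. The eigenvalue $\lambda_1$ is an occupation per atom, and we have not shown that it stays below unity in equilibrium. The boundary is a change in the spectrum of $\Lambda$ and does not imply a thermodynamic singularity. Whether it coincides with boundaries drawn from single-particle spectra \cite{Perali} remains open.

A natural next step is to diagonalize the kernel (\ref{tmatrix}) throughout the normal phase, so as to trace the boundary between the limits obtained here. On the experimental side, the threshold $\lambda_c$ can be obtained from the momentum distribution of a gas in a box trap.

\appendix

\section{PROOF OF THE BOUNDS}
\label{app:bounds}

In this Appendix we prove Eqs.~(\ref{main}) and (\ref{ellipse}). We take $\phi$ smooth, compactly supported, and of definite parity, so that the integrals below converge. The general case follows by continuity in $\phi$, since $\|\hat N_\phi-\hat N_{\phi'}\|\le2N_\up N_\dn\|\phi-\phi'\|$ at fixed particle numbers.

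\emph{Phase-space form of the projector.} For $\xi=(\bq,\bs)$, let
\begin{equation}
D(\xi)=e^{i(\bq\cdot\hat\br-\bs\cdot\hat\bp)},\qquad d\xi=\frac{d\bq\,d\bs}{(2\pi)^3},
\end{equation}
and $\xi\wedge\xi'=\bq\cdot\bs'-\bs\cdot\bq'$. We use the standard relations \cite{Folland}
\begin{align}
D(\xi)D(\xi')&=e^{i\xi\wedge\xi'/2}D(\xi+\xi'),\label{weyl}\\
\tr[D(\xi)D(-\xi')]&=\delta(\xi-\xi'),\label{trace}\\
A&=\int\! d\xi\,\tr[AD(-\xi)]\,D(\xi),\label{expand}
\end{align}
where the delta function refers to the measure $d\xi$. For a function $f$, we define a two-body operator and a Fourier transform by
\begin{align}
V[f]&=\int\! d\xi\,f(\xi)\,D(\xi)\otimes D(-\xi),\\
\tilde f(\xi)&=\int\! d\xi'\,e^{i\xi\wedge\xi'}f(\xi').
\end{align}
This transform is its own inverse and maps convolutions into products. By Eq.~(\ref{expand}), $V[1]$ is the operator $X$ that exchanges the two orbital states. Equation~(\ref{weyl}) then gives
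\begin{equation}
X\,V[f]=V[\tilde f].
\label{dual}
\end{equation}

The function $\chi(\xi)=\langle\phi|D(\xi)|\phi\rangle$ is real and even, because $\phi$ has definite parity. The operator $D(\xi)\otimes D(-\xi)$ acts only on the relative motion, where it equals $D(\bq,2\bs)$. Applying Eq.~(\ref{expand}) to $|\phi\rangle\langle\phi|$, we obtain
\begin{equation}
P=V[v],\qquad v(\bq,\bs)=8\,\chi(\bq,2\bs).
\end{equation}
Since $XP=\pm P$, we have $\tilde v=\pm v$. Setting $w=v^2$, it follows that
\begin{equation}
v*v=\tilde w .
\label{conv}
\end{equation}

We need $\tilde w$ to be non-negative. Write $\chi(\xi)^2=\langle\phi|D(\xi)|\phi\rangle\langle\phi|D(-\xi)|\phi\rangle$ and expand the central projector by Eq.~(\ref{expand}). Since $D(\xi)D(\xi')D(-\xi)=e^{i\xi\wedge\xi'}D(\xi')$, this shows that $\chi^2$ is its own transform. Rescaling $\bs$, we get
\begin{equation}
\tilde w(\bq,\bs)=8\,\chi(\bq/2,\bs)^2\ge0 .
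\label{positive}
\end{equation}
In addition, $\int d\xi\,w=\tilde w(0)=8$ and $\int d\xi\,\tilde w=w(0)=64$.

\emph{A sum rule.} Let $c_{a\sigma}$ annihilate a fermion in the orbital $a$ of an orthonormal basis, and define
\begin{align}
Q_\sigma(\xi)&=c_\sigma^\dagger D(\xi)c_\sigma\equiv\sum_{ab}D_{ab}(\xi)\,c^\dagger_{a\sigma}c_{b\sigma},\\
W_{\sigma\sigma'}[f]&=\int\! d\xi\,f(\xi)\,Q_\sigma(\xi)Q_{\sigma'}(-\xi).
\end{align}
Then $\hat N_\phi=W_{\up\dn}[v]=W_{\dn\up}[v]$. For equal spins,
\begin{equation}
W_{\sigma\sigma}[f]=\hat N_\sigma\int\! d\xi\,f+\sum_{i\ne j\in\sigma}V_{ij}[f].
\label{same}
\end{equation}
By Eq.~(\ref{dual}), $V[w+\tilde w]=(1+X)V[w]$. This operator commutes with $X$ and vanishes on antisymmetric states. Therefore
\begin{equation}
W_{\sigma\sigma}[w]+W_{\sigma\sigma}[\tilde w]=72\,\hat N_\sigma .
\label{seventytwo}
\end{equation}

Next, with $\bar\sigma$ the spin opposite to $\sigma$, let
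\begin{equation}
J_{a\sigma}=[c_{a\sigma},\hat N_\phi]=\int\! d\xi\,v(\xi)\,\big(D(\xi)c_\sigma\big)_a\,Q_{\bar\sigma}(-\xi),
\end{equation}
so that $\sum_ac^\dagger_{a\sigma}J_{a\sigma}=\hat N_\phi$. The anticommutation rules and Eq.~(\ref{trace}) give
\begin{align}
\sum_a\{J_{a\sigma},J^\dagger_{a\sigma}\}={}&W_{\bar\sigma\bar\sigma}[w]+\int\! d\xi\,d\xi'\,v(\xi)v(\xi')\nonumber\\
&\times\big(c_\sigma^\dagger D(-\xi')D(\xi)c_\sigma\big)\nonumber\\
&\times\big(c_{\bar\sigma}^\dagger[D(\xi'),D(-\xi)]c_{\bar\sigma}\big).
\end{align}
The first term of the commutator produces the two-body operator $V[v]^2=P$. In the second term the phases from Eq.~(\ref{weyl}) cancel, leaving $-V[v*v]=-V[\tilde w]$. Thus
\begin{equation}
\sum_a\{J_{a\sigma},J^\dagger_{a\sigma}\}=W_{\bar\sigma\bar\sigma}[w]+\hat N_\phi-W_{\sigma\bar\sigma}[\tilde w].
\end{equation}
We now sum over $\sigma$ and use Eq.~(\ref{seventytwo}). With $\hat N=\hat N_\up+\hat N_\dn$ and $Q=Q_\up+Q_\dn$, we arrive at
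\begin{equation}
\sum_{a\sigma}\{J_{a\sigma},J^\dagger_{a\sigma}\}+\int\! d\xi\,\tilde w\,QQ^\dagger=72\hat N+2\hat N_\phi .
\label{sumrule}
\end{equation}

\emph{Proof of Eq.~(\ref{main}).} Expanding the square and using Eq.~(\ref{sumrule}), one verifies the identity
\begin{align}
153\hat N-34\hat N_\phi={}&\sum_{a\sigma}(J_{a\sigma}-9c_{a\sigma})^\dagger(J_{a\sigma}-9c_{a\sigma})\nonumber\\
&+\sum_{a\sigma}J_{a\sigma}J^\dagger_{a\sigma}+\int\! d\xi\,\tilde w\,QQ^\dagger .
\end{align}
By Eq.~(\ref{positive}) every term on the right is non-negative. Since $153/34=9/2$, this proves Eq.~(\ref{main}).

For a real Gaussian $\phi$ centered at the origin, $v$ itself is positive and $\int d\xi\,v=8$. Moreover, $V[v]=P$ vanishes on antisymmetric states. Equation~(\ref{same}) then gives
\begin{equation}
8\hat N-2\hat N_\phi=\int\! d\xi\,v\,(Q_\up-Q_\dn)(Q_\up-Q_\dn)^\dagger\ge0 ,
\end{equation}
that is, $x\le8$.

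\emph{Proof of Eq.~(\ref{ellipse}).} We adapt the argument used in Ref.~\cite{Christiansen} for truncated density matrices. We fix $\sigma$, drop it from the operators, and choose the basis in which $\gamma$ is diagonal with eigenvalues $n_a$. By spin-exchange symmetry, Eq.~(\ref{sumrule}) implies
\begin{equation}
\sum_a\langle\{J_a,J_a^\dagger\}\rangle\le(72+x)N_\sigma\le81N_\sigma .
\label{81}
\end{equation}

Let $h=\tr_2[P(1\otimes\gamma)]$. Then $\langle\{J_a,c_b^\dagger\}\rangle=h_{ab}$ and $\tr(h\gamma)=N_\sigma x_u$. The operators $R_a=J_a-(hc)_a$ satisfy $\langle\{R_a,c_b^\dagger\}\rangle=0$, together with
\begin{align}
\sum_a\langle c_a^\dagger R_a\rangle&=N_\sigma x_b,\label{xb}\\
\sum_a\langle\{R_a,R_a^\dagger\}\rangle+\tr\,h^2&=\sum_a\langle\{J_a,J_a^\dagger\}\rangle .\label{pyth}
\end{align}
Because $\langle c_a^\dagger R_a\rangle=-\langle R_ac_a^\dagger\rangle$, we may write
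\begin{equation}
\langle c_a^\dagger R_a\rangle=(1-n_a)\langle c_a^\dagger R_a\rangle-n_a\langle R_ac_a^\dagger\rangle .
\end{equation}
The Schwarz inequality, with $\langle c_a^\dagger c_a\rangle=n_a$ and $\langle c_ac_a^\dagger\rangle=1-n_a$, then gives
\begin{equation}
|\langle c_a^\dagger R_a\rangle|^2\le n_a(1-n_a)\,\langle\{R_a,R_a^\dagger\}\rangle .
\end{equation}
Applying the Schwarz inequality to the sum (\ref{xb}), we find $N_\sigma x_b^2\le\delta\sum_a\langle\{R_a,R_a^\dagger\}\rangle$. Similarly, $[\tr(h\gamma)]^2\le\tr\,\gamma^2\;\tr\,h^2$ gives $N_\sigma x_u^2\le(1-\delta)\,\tr\,h^2$. Equations~(\ref{81}) and (\ref{pyth}) now yield Eq.~(\ref{ellipse}).

\emph{Thermodynamic limit.} For a homogeneous state, we apply these inequalities to its restriction to a cube of volume $\mathcal V$, with the vacuum outside. The integrand of Eq.~(\ref{Nphi}) is modified only within a fixed distance from the surface. That region involves only the fermions of a surface layer, and contributes $O(\mathcal V^{2/3})$ by Eq.~(\ref{main}) applied to the layer. The same holds for the unbound term, which is the average of $\hat N_\phi$ in the quasi-free state with the same $\gamma$. Finally, $\tr\,\gamma^2/\mathcal V\to\int_\bk n_\bk^2$. The inequalities thus pass to the limit $\mathcal V\to\infty$.

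\section{COMPACTNESS OF THE BOUND PART}
\label{app:compact}

We represent the state by a cyclic vector $|\Omega\rangle$. By a pure phase we mean a factor state: any operator in the weak closure of the field algebra that commutes with all field operators is a multiple of the identity. For thermal equilibrium states, this is equivalent to not being a mixture of other equilibrium states \cite{BR}. A superfluid is taken with a definite phase of the order parameter, on which $\Lambda$ does not depend.

The operator $\Lambda_b$ is bounded, self-adjoint, and commutes with inversion. To prove that it is compact, it suffices to show that $x_b[\phi_j]\to0$ for any sequence of normalized functions $\phi_j$ of definite parity that tends weakly to zero. By density, each $\phi_j$ can be taken smooth and compactly supported. The corresponding quantities of Appendix~\ref{app:bounds} will carry the index $j$.

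\emph{Local form of the sums.} Let $c_\sigma(f)=\int d\br\,f^*\psi_\sigma$. We fix a normalized, smooth function $g$ of compact support and set $g_\bp=e^{i\bp\cdot\br}g$. The translates of these wave packets resolve the identity and can replace the orbitals $a$. We define
\begin{align}
J_j(\bp)&=[c_\up(g_\bp),\hat N_{\phi_j}],\\
R_j(\bp)&=J_j(\bp)-c_\up(h_jg_\bp).
\end{align}
The cubic operator $J_j(\bp)$ has a smooth kernel of compact support, and is therefore bounded and local. The operator $h_j$ multiplies by
\begin{equation}
h_j(\bk)=\int_{\bk'}\big|\phi_j\big(\tfrac{\bk-\bk'}{2}\big)\big|^2\,n_{\bk'},
\end{equation}
so that $0\le h_j\le8$ and $\int_\bk h_j^2\le8\int_\bk h_j=64n_\sigma$.

We restrict the state to a cube as before, divide by $\mathcal V$, and let $\mathcal V\to\infty$. Equations~(\ref{81}) and (\ref{xb}) become
\begin{align}
&\int_\bp\langle\{J_j(\bp),J_j^\dagger(\bp)\}\rangle\le81n_\sigma,\label{local81}\\
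&n_\sigma x_b[\phi_j]=\int_\bp\langle c_\up^\dagger(g_\bp)R_j(\bp)\rangle .\label{localxb}
\end{align}
In Eq.~(\ref{local81}) the surface terms are positive and have been dropped. In Eq.~(\ref{localxb}) they are $o(\mathcal V)$, by the Schwarz inequality and Eq.~(\ref{81}).

\emph{Reduction to weak convergence.} Consider families $Y=\{Y(\bp)\}$ of operators that are odd in the fields, with the scalar product
\begin{equation}
(Y,Y')=\int_\bp\langle\{Y^\dagger(\bp),Y'(\bp)\}\rangle .
\end{equation}
After removing null vectors and completing, they form a Hilbert space. By Eq.~(\ref{local81}) and the bound on $h_j$, the sequence $R_j$ is bounded in this space. The right-hand side of Eq.~(\ref{localxb}) is a continuous linear functional of $R_j$, because
\begin{equation}
\Big|\int_\bp\langle c_\up^\dagger(g_\bp)Y(\bp)\rangle\Big|^2\le n_\sigma\,(Y,Y).
\end{equation}
It is thus enough to prove that $R_j$ tends weakly to zero.

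Let $A$ be a product of an odd number of field operators, each smeared with a smooth function of compact support. Families equal to $A^\dagger$ on a bounded set of momenta, and to zero elsewhere, span a dense subspace. The functions $\bp\mapsto\langle\{A,R_j(\bp)\}\rangle$ are bounded in $L^2$ uniformly in $j$. We therefore only need to show that they tend to zero at each $\bp$.

Moving $R_j$ through the factors of $A$, we write $\{A,R_j\}$ as a finite sum of terms $\pm A_1\{a,R_j\}A_2$. Here $a$ is one factor of $A$, while $A_1$ and $A_2$ are products of the others. We show that the average of each term tends to zero.

\emph{The individual terms.} For square-integrable $f$ and $f'$, let
\begin{equation}
\Xi_j(\bR)=\int\! d\brho\,\phi_j^*(\brho)\,f(\bR+\brho/2)\,f'(\bR-\brho/2).
\end{equation}
Weak convergence of $\phi_j$ and dominated convergence give
\begin{equation}
\|P_j(f\otimes f')\|=\|\Xi_j\|_2\to0 .
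\label{strong}
\end{equation}
When $f$ and $f'$ have compact support, the $\Xi_j$ are supported in a fixed bounded set, and $\|\Xi_j\|_1\to0$ as well. There are three cases.

(i) For $a=c_\up(f)$, the anticommutator $\{a,R_j\}$ vanishes.

(ii) For $a=c_\dn(f)$, it equals $B_j=\int d\bR\,\Xi_j^*(\bR)\Psi_B(\bR)$, where $\Xi_j$ is built from $g_\bp$ and $f$, and $\Psi_B$ from $\phi_j$. By Eq.~(\ref{nine}),
\begin{equation}
\big\|B_j|\Omega\rangle\big\|\le3\sqrt{n_\sigma}\,\|\Xi_j\|_1\to0 .
\end{equation}
The commutator of $B_j$ with a field operator $c^\dagger_\sigma(f')$ has norm at most $\|\Xi_j\|_2\|f'\|$, and that with $c_\sigma(f')$ is zero. Hence $B_jA_2|\Omega\rangle\to0$.

(iii) For $a=c_\up^\dagger(f)$ and $a=c_\dn^\dagger(f)$, the anticommutator is, respectively,
\begin{equation}
Z_j=c_\dn^\dagger K_jc_\dn-\tr(K_j\gamma),\qquad Z_j=\mp\,c_\dn^\dagger K_jc_\up .
\end{equation}
Here $(K_j)_{bb'}=\langle g_\bp\otimes b|P_j|f\otimes b'\rangle$, and the sign is fixed by the parity of $\phi_j$. In both cases $\langle Z_j\rangle=0$, in the second by spin-rotation symmetry.

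Since $\tr_2P_j=v_j(0)=8$, the map $f'\mapsto P_j(f\otimes f')$ has Hilbert-Schmidt norm $\sqrt8\,\|f\|$. The operator $K_j$ is the product of one such map with the adjoint of another, so its trace norm is at most $8\|f\|$. A fermionic one-body operator is bounded by the trace norm of its matrix. Therefore $\|Z_j\|\le16\|f\|$.

By Eq.~(\ref{strong}), $K_jf'\to0$ and $K_j^\dagger f'\to0$ for every $f'$. The commutator of $Z_j$ with any smeared field operator thus tends to zero in norm. Every weak limit point of the bounded sequence $Z_j$ then commutes with all field operators. In a pure phase it is a multiple of the identity, and this multiple vanishes because $\langle Z_j\rangle=0$. Hence $\langle A_1Z_jA_2\rangle\to0$.

This shows that $x_b[\phi_j]\to0$, and completes the proof.

\section{ESTIMATE OF THE CONTINUUM BELOW ITS EDGE}
\label{app:edge}

Here we derive Eq.~(\ref{Bupper}). Let $n_\bk$ be isotropic, with Fourier transform $g_1(r)$. An overline will denote the average over $\br$ with weight $g_1(r)^2$, whose integral is $n_\sigma(1-\delta)$. Equation~(\ref{U}) reads
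\begin{equation}
U(k)=\lambda_c\,\overline{s(2kr)},\qquad s(y)=\frac{\sin y}{y}.
\end{equation}

For all $y>0$,
\begin{equation}
\frac{1}{1-s(y)}\le\frac{11}{10}+\frac{6}{y^2}.
\label{elem}
\end{equation}
For $y\le\pi$, this follows from $1-s\ge(y^2/6)(1-y^2/20)$, which bounds the left-hand side by $6/y^2+0.6$. For $\pi\le y\le2\pi$, it holds because $s\le0$. For $y\ge2\pi$, the left-hand side is at most $1+6/(5y)$, and $6/(5y)-6/y^2\le0.06$.

Next, let $q(p)$ be the density of fermions of one spin with momentum below $p$. The Pauli principle gives $q(p)\le n_\sigma\min(1,p^3/k_F^3)$. Using Newton's theorem for the radial function $n_\bp$, we find
\begin{align}
\int\! d\br\,\frac{g_1^2}{r^2}&=2\pi^2\int_\bp\int_{\bp'}\frac{n_\bp n_{\bp'}}{|\bp-\bp'|}=2\pi^2\int_0^\infty\! dp\,\frac{q(p)^2}{p^2}\nonumber\\
&\le\frac{12\pi^2n_\sigma^2}{5k_F}=\frac25\,k_F^2\,n_\sigma .
\end{align}
Thus $\overline{r^{-2}}\le2k_F^2/[5(1-\delta)]$. By Jensen's inequality, the inverse of $\overline{1-s}$ is at most the average of $1/(1-s)$. Equation~(\ref{elem}) then gives
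\begin{equation}
\frac{\lambda_c}{\lambda_c-U(k)}\le\frac{11}{10}+\frac{3k_F^2}{5(1-\delta)\,k^2},
\label{edge}
\end{equation}
which is exact for any isotropic state.

In mean-field theory, the substitution $k\to2m\sqrt{\mu^2+\Delta^2}/k$ shows that
\begin{equation}
\int_\bk\frac{k_F^2}{k^2}\,F(k)^2=\frac{E_F}{\sqrt{\mu^2+\Delta^2}}\int_\bk F(k)^2 .
\end{equation}
Inserting Eq.~(\ref{edge}) into Eq.~(\ref{Bmf}), with $\int_\bk F^2=n_\sigma\delta$, we obtain Eq.~(\ref{Bupper}).

\begin{thebibliography}{99}

\bibitem{Paintner} T. Paintner \emph{et al.}, Phys. Rev. A {\bf 99}, 053617 (2019).

\bibitem{Pini} M. Pini, P. Pieri, M. J\"ager, J. Hecker Denschlag, and G. Calvanese Strinati, New J. Phys. {\bf 22}, 083008 (2020); arXiv:1912.04802.

\bibitem{Li} X. Li \emph{et al.}, Nature {\bf 626}, 288 (2024).

\bibitem{Yao} R. Yao, S. Chi, M. Wang, R. J. Fletcher, and M. Zwierlein, arXiv:2411.08780.

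\bibitem{Daix} C. Daix \emph{et al.}, arXiv:2504.01885.

\bibitem{DienerHo} R. B. Diener and T.-L. Ho, arXiv:cond-mat/0404517.

\bibitem{Benhar} O. Benhar, A. Fabrocini, S. Fantoni, A. Yu. Illarionov, and G. I. Lykasov, arXiv:nucl-th/0106042.

\bibitem{Girardeau} M. D. Girardeau, Phys. Rev. A {\bf 41}, 6935 (1990).

\bibitem{LMM} J. L. Lebowitz, N. Macris, and Ph. A. Martin, J. Stat. Phys. {\bf 67}, 909 (1992).

\bibitem{Bell} J. S. Bell, Phys. Lett. {\bf 2}, 116 (1962).

\bibitem{Erdahl} R. M. Erdahl, Int. J. Quantum Chem. {\bf 13}, 697 (1978).

\bibitem{Christiansen} M. R. Christiansen, \emph{Hilbert-Schmidt estimates for fermionic 2-body operators}, arXiv:2305.00834.

\bibitem{Haldane} F. D. M. Haldane, arXiv:1112.0990.

\bibitem{Yang} C. N. Yang, Rev. Mod. Phys. {\bf 34}, 694 (1962).

\bibitem{Nakata} M. Nakata, arXiv:2612.42590, Proposition 3.7.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vol. IV (Academic Press, New York, 1978), Sec. XIII.4.

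\bibitem{Marini} M. Marini, F. Pistolesi, and G. C. Strinati, Eur. Phys. J. B {\bf 1}, 151 (1998).

\bibitem{Salasnich} L. Salasnich, N. Manini, and A. Parola, Phys. Rev. A {\bf 72}, 023621 (2005).

\bibitem{ChinGrimm} C. Chin and R. Grimm, Phys. Rev. A {\bf 69}, 033612 (2004).

\bibitem{Perali} A. Perali \emph{et al.}, Phys. Rev. Lett. {\bf 106}, 060402 (2011).

\bibitem{Folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space} (Princeton University Press, Princeton, 1989).

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics}, Vol. 2 (Springer, Berlin, 1997), Sec. 5.3.

\end{thebibliography}

\end{document}
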